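\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\tP}{\widetilde{\mathcal{P}}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\wreg}{w_{\mathrm{reg}}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Thin elastic plates supported over small areas.\\ A short justification of the asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
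\maketitle

\begin{abstract}
A thin anisotropic plate is fixed on its lateral side and on a part of one base whose diameter is comparable with the thickness $h$. By a theorem of Buttazzo, Cardone and Nazarov, the Kirchhoff field, completed by a three-dimensional boundary layer at the support, approximates the solution with error $O(h^{1/2}|\ln h|)$. A short self-contained proof is given. The weighted Korn inequality, the dimension reduction and the decay of the boundary layer are all deduced from one splitting of displacement fields. For the main part of the load, the bound in the energy norm is lowered to $O(h^{1/2})$. The printed statement requires some amendments, in particular to one weight at the edge, and their necessity is explained.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $\omega\subset\R^2$ be a bounded domain with smooth boundary which contains the origin $\cO$, and let $\theta\subset\R^2$ be a nonempty bounded open set. The elastic plate
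\[
\Omega_h=\{x=(y,z):\ y\in\omega,\ |z|<h/2\}
\]
is fixed on its lateral side $\upsilon_h$ and on the small set $\theta_h=h\theta\times\{-h/2\}$. In the Kirchhoff model, all that remains of the support is the Sobolev condition $w_3(\cO)=0$ on the deflection, and the error of this model decreases only logarithmically. Buttazzo, Cardone and Nazarov \cite{II} added a three-dimensional boundary layer, the elastic logarithmic potential of $\theta$. Their main result \cite[Proposition 5 and Theorem 7]{II} bounds the error of the new approximation by $ch^{1/2}|\ln h|$.

The only proof known to us is the original one, and it has three separate parts. A weighted Korn inequality is derived in \cite{I} by three-dimensional weighted estimates. The expansion of the potential at infinity is obtained in \cite{I} through Kondratiev's theory, cf.\ \cite{Na}. Finally, in \cite{II} the formal dimension reduction is carried two orders beyond the terms present in the approximation, and the discrepancies are estimated one at a time.

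Here all three parts come from one elementary fact. In a layer of unit thickness, a displacement is a Kirchhoff--Love field plus a remainder whose full $H^1$-norm is controlled by the strain. This reduces the weighted Korn inequality to Hardy's inequalities in the plane. Applied to the \emph{test function}, it reduces the dimension reduction to one integration by parts, with no higher-order correctors. The same calculation produces the potential. Its decay follows from energy estimates, because convolution along the layer commutes with the elasticity operator. We need neither Kondratiev's theory nor the next term of the expansion at infinity, and no result of \cite{I,II} is assumed.

The asymptotic ansatz, the norms and the matching condition are those of \cite{I,II}. Splittings of the above type are due to Griso \cite{Gr}, see also \cite[Lemma 10]{CGO}. We prove the version we need by local averaging, in the manner of \cite{FJM}. The use of a corrected plane-stress field in an energy estimate goes back to Morgenstern \cite{Mo}, see \cite{BSS}. Translation invariance along free faces is also a familiar tool; see \cite[Appendix A]{LZ} for a recent use in local regularity.

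Read literally, Theorem 7 of \cite{II} is not correct. Its formulas for the approximations need three small repairs, and in one term of its weighted norm the weight at the edge is too strong. We prove the repaired statement under the original hypotheses. We also obtain the estimate with all the original weights when the tail of the boundary layer is cut off near the edge. The differences are listed in Section \ref{sec:rem}, which contains a counterexample to the literal statement.

\subsection{Formulation of the problem}

Put $I=(-1/2,1/2)$ and $v'=(v_1,v_2)$ for $v\in\R^3$. The strain $\eps(u)$ is the symmetric part of $\nabla u$, and the stiffness $A$ is a constant symmetric positive definite operator on symmetric $3\times3$-matrices. The displacement $u\in H^1(\Omega_h)^3$ vanishes on $\upsilon_h\cup\theta_h$ and satisfies
\begin{equation}\label{prob}
(A\eps(u),\eps(v))_{\Omega_h}=(f,v)_{\Omega_h}
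\end{equation}
for all $v$ in the same class. We write $\|\cdot\|_\Xi$, or just $\|\cdot\|$, for the norm of $L^2(\Xi)$. As in \cite{II}, the load is
\begin{gather}
f=h^{-1/2}f^0(y,z/h)+h^{1/2}f^1_3(y)e_3+\widetilde f(h,x),\label{load}\\
f^0\in L^2(\omega\times I)^3,\qquad \int_If^0_3(y,\zeta)\,d\zeta=0,\qquad f^1_3\in H^{-1}(\omega).\nonumber
\end{gather}
With the weights
\[
s_h=h+\operatorname{dist}(y,\partial\omega),\qquad S_{hn}=(h^2+|y|^2)^{-n/2}\big(1+|\ln(h^2+|y|^2)|\big)^{-1},
\]
its size is measured by $\cN=\|f^0\|+\|f_3^1;H^{-1}(\omega)\|$ and
\begin{equation}\label{tN}
\tN=h^{-1/2}|\ln h|^{-1}\big(\|s_hS_{h1}^{-1}\widetilde f'\|_{\Omega_h}+h^{-1}\|s_h^2S_{h2}^{-1}\widetilde f_3\|_{\Omega_h}\big).
\end{equation}
The weighted norm of \cite{I,II} is
\[
|||u|||_\bullet^2=\int_{\Omega_h}\Big(|\nabla_yu'|^2+|\partial_zu_3|^2+\frac{S_{h1}^2}{s_h^2}\big(|u'|^2+h^2|\partial_zu'|^2+h^2|\nabla_yu_3|^2\big)+\frac{h^2S_{h2}^2}{s_h^4}|u_3|^2\Big)dx .
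\]
We denote by $|||u|||_\circ$ the same norm with $s_h^2$ instead of $s_h^4$ in the last term. The two norms are equivalent away from the edge.

The parameter $h$ is always small. Constants hidden in the sign $\lesssim$ depend only on $A$, $\omega$, $\theta$ and fixed cut-off functions.

\subsection{Architecture of the paper}

In \S\ref{sec:2} we prove the splitting and deduce the weighted Korn inequality and the dimension reduction. In \S\ref{sec:3} we construct the potential and match it with a singular solution of the plate equations. The theorem is stated and proved in \S\ref{sec:4}. Apart from standard facts on Sobolev spaces, we quote only Korn's inequality in a fixed domain, Hardy's inequalities, the plane-wave formula for fundamental solutions and the regularity of the two-dimensional Dirichlet problem.

\section{The passage to two dimensions}\label{sec:2}

\subsection{Splitting the displacements}

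We work in the coordinates $\xi=(\eta,\zeta)=x/h$ and set
\[
\rho=|\eta|,\quad B_R=\{\rho<R\},\quad \Lambda=\R^2\times I,\quad \Lambda_R=B_R\times I,\quad \omega^h=h^{-1}\omega,\quad \Omega^h=\omega^h\times I.
\]
The set $\theta$ is identified with $\theta\times\{-1/2\}$. Fix $\rho_0\ge1$ with $\overline\theta\subset B_{\rho_0}$ and a smooth function $X(\eta)$ equal to $0$ for $\rho\le\rho_0$ and to $1$ for $\rho\ge\rho_0+1$. Put $\Lambda_*=\Lambda_{\rho_0+3}$. Let $\cV$ be the space of fields in $H^1(\Lambda)^3$ with bounded support, and $\cV_\theta$ its subspace of fields vanishing on $\theta$. A field in $\cV_\theta$ is \emph{admissible} if it vanishes outside $\Omega^h$.

Korn's inequality in a bounded Lipschitz domain $Z$ states that
\begin{equation}\label{korn}
\min_r\|v-r;H^1(Z)\|\le c_Z\|\eps(v)\|_Z ,
\end{equation}
where $r$ runs over rigid motions. If $v$ vanishes on a fixed nonempty open part of $Z$ or of $\partial Z$, one may take $r=0$, with another constant \cite[Ch.~I]{OSY}.

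For a field $w(\eta)\in\R^3$ and a column $\mathbf c\in\R^4$ we put
\[
Kw=(w'-\zeta\nabla w_3,\,w_3),\qquad Jw=(w',\nabla w_3)\in\R^4,\qquad d^\sharp\mathbf c=(c_1,\,c_2,\,c_3\eta_1+c_4\eta_2).
\]
The strain of the Kirchhoff--Love field $Kw$ is the $2\times2$-matrix $\eps(w')-\zeta\nabla^2w_3$, bordered by zeros. In particular, $Kd^\sharp\mathbf c$ is a rigid motion. Note also that $Jd^\sharp\mathbf c=\mathbf c$.

Fix an even function $0\le\varphi\in C_c^\infty(B_1)$ with integral one. All convolutions are taken in $\eta$. Define
\[
\Pi v=\varphi*\int_Iv\,d\zeta,\qquad \check v=v-K\Pi v .
\]

\begin{lemma}\label{lem:split}
For $v\in\cV$ we have $\|\nabla J\Pi v\|+\|\check v;H^1(\Lambda)\|\lesssim\|\eps(v)\|$.
\end{lemma}

\textbf{Proof.} Every rigid motion is $r=Kl$ with $l$ affine. Since $\Pi Kl=l$, we have $\check r=0$. Let $Z_t=\{|\eta-\eta^0|<t\}\times I$. Clearly $\|\check v;H^1(Z_1)\|\lesssim\|v;H^1(Z_2)\|$. Applying this to $v-r$ and using (\ref{korn}) gives $\|\check v;H^1(Z_1)\|\lesssim\|\eps(v)\|_{Z_2}$. We square and integrate in $\eta^0$ to obtain the bound for $\check v$. For $q=\Pi v$ it follows that
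\[
\|\eps(q')\|^2+\tfrac1{12}\|\nabla^2q_3\|^2=\|\eps(v-\check v)\|^2\lesssim\|\eps(v)\|^2 .
\]
Finally, $\|\nabla q'\|^2\le2\|\eps(q')\|^2$ by integration by parts. $\blacksquare$

\begin{lemma}\label{lem:adm}
Every admissible $v$ can be written as $v=K\psi+v^1$, where $\psi\in C_c^\infty(\omega^h)^3$ vanishes for $\rho\le\rho_0+1$ and
\[
\|\nabla J\psi\|+\|v^1;H^1(\Omega^h)\|\lesssim\|\eps(v)\| .
\]
\end{lemma}

\textbf{Proof.} Let $\mathcal S=\overline{B_{\rho_0+1}}\cup(\R^2\setminus\omega^h)$ and let $\mathcal S_t$ be its $t$-neighborhood. Take a smooth function $\kappa$ which equals $1$ near $\mathcal S$, is supported in $\mathcal S_1$, and is bounded with its derivatives uniformly in $h$. Put $\psi=(1-\kappa)\Pi v$ and $v^1=\check v+K(\kappa\Pi v)$. By Lemma \ref{lem:split}, it suffices to show that
\[
\|\kappa\Pi v;H^2(\R^2)\|\lesssim\|v\|_{\mathcal S_2\times I}\lesssim\|\eps(v)\| .
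\]
The first inequality holds because $\varphi$ is smooth. For the second we use (\ref{korn}) with $r=0$. It applies in $\Lambda_*$, since $v=0$ on $\theta$. It also applies in each cylinder $Z_3$ with $\eta^0\in\partial\omega^h$, since $v=0$ over the exterior unit disk tangent at $\eta^0$. Such cylinders cover the boundary strip with bounded overlap. $\blacksquare$

\subsection{The weighted Korn inequality}

With a field $u$ in $\Omega_h$ we associate the field $U(\xi)=h^{1/2}u(h\xi)$ in $\Omega^h$. Then $\|\eps(U)\|=\|\eps(u)\|$, and we assign to $U$ the weighted norms of $u$:
\[
|||U|||_\bullet^2=\int_{\Omega^h}\Big(|\nabla_\eta U'|^2+|\partial_\zeta U_3|^2+m_1^2\big(|U'|^2+|\partial_\zeta U'|^2+|\nabla_\eta U_3|^2\big)+m_2^2|U_3|^2\Big)d\xi .
\]
The weights $m_n=h^ns_h^{-n}S_{hn}$ satisfy $h^n\lesssim m_n\lesssim1$. Hence, for any $\psi$ and $v^1$,
\begin{equation}\label{wsplit}
|||K\psi+v^1|||_\bullet\lesssim\|\nabla J\psi\|+\|m_1J\psi\|_{\omega^h}+\|m_2\psi_3\|_{\omega^h}+\|v^1;H^1(\Omega^h)\| .
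\end{equation}
The same holds for the weaker norm $|||\cdot|||_\circ$ with $s_hm_2$ in place of $m_2$.

\begin{corollary}[{\cite{I}}]\label{cor:korn}
For admissible $v$ we have $|||v|||_\bullet\lesssim\|\eps(v)\|$.
\end{corollary}

\textbf{Proof.} Fix $D$ with $\overline\omega\subset B_D$, and put $\delta=\operatorname{dist}(\eta,\partial\omega^h)$ and $\lambda=2+\ln(D/(h\rho))$. For $\tau\in C_c^\infty(\omega^h\setminus\cO)$ and $n=1,2$, the classical Hardy inequalities \cite{OK} read
\[
\Big\|\frac{\tau}{\delta^n}\Big\|\lesssim\Big\|\frac{\nabla\tau}{\delta^{n-1}}\Big\|,\qquad
\Big\|\frac{\tau}{\rho\lambda}\Big\|\lesssim\|\nabla\tau\|,\qquad
\Big\|\frac{\tau}{\rho^2\lambda}\Big\|\lesssim\Big\|\frac{\nabla\tau}{\rho\lambda}\Big\| .
\]
By dilation, the constants do not depend on $h$. Take $\psi$ from Lemma \ref{lem:adm}. On its support $m_n\lesssim\delta^{-n}+\rho^{-n}\lambda^{-1}$. Applying the inequalities to $J\psi$ and then to $\psi_3$, we bound both weighted terms in (\ref{wsplit}) by $c\|\nabla J\psi\|$. $\blacksquare$

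\subsection{The dimension reduction}

Let $t\odot e_3$ be the symmetric part of $t\otimes e_3$. Given a symmetric $2\times2$-matrix $\gamma$, bordered by zeros, let $t=T\gamma\in\R^3$ minimize $A(\gamma+t\odot e_3):(\gamma+t\odot e_3)$. The map $T$ is linear. By the Euler equation, the stress
\[
A^0\gamma:=A(\gamma+T\gamma\odot e_3)
\]
has zero third row and column. Thus $A^0\gamma:\gamma'=A(\gamma+T\gamma\odot e_3):(\gamma'+T\gamma'\odot e_3)$, and $A^0$ is symmetric and positive definite. We introduce the forms
\[
\cE(v,v^*)=\int A\eps(v):\eps(v^*)\,d\xi,\qquad \cB(w,\psi)=\int A^0\eps(Kw):\eps(K\psi)\,d\xi .
\]
The form $\cB$ generates the Kirchhoff operator $\cL=\operatorname{diag}(\cL',\cL_3)$, where
\[
\cL'w'=-\dv A^0\eps(w'),\qquad \cL_3w_3=\tfrac1{12}\dv\dv A^0\nabla^2w_3 .
\]
The usual three-term ansatz is
\[
Ww=Kw+W^2w,\qquad W^2w=\zeta\,T\eps(w')-\Big(\frac{\zeta^2}2-\frac1{24}\Big)T\nabla^2w_3 .
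\]
In the notation of \cite{II}, $W=W^0+W^1+W^2$ with $W^0w=w_3e_3$ and $W^1=K-W^0$.

\begin{lemma}\label{lem:red}
Let $\Xi=\R^2$ or $\Xi=\omega^h$, and let $Jw$ be of class $H^2$ on bounded parts of $\Xi$. Let $v=K\psi+v^1$, where $\psi\in C_c^\infty(\Xi)^3$ and $v^1\in\cV$ vanishes outside $\Xi\times I$. Then
\[
|\cE(Ww,v)-\cB(w,\psi)|\lesssim\int_{\Xi\times I}|\nabla^2Jw|\,\big(|\eps(v)|+|v^1|\big)\,d\xi .
\]
\end{lemma}

\textbf{Proof.} Put $\sigma=A^0\eps(Kw)$. Since $\partial_\zeta W^2w=T\eps(Kw)$, we have $|A\eps(Ww)-\sigma|\lesssim|\nabla^2Jw|$. Since $\sigma e_3=0$, integration by parts in $\eta$ gives
\[
\int\sigma:\eps(v)\,d\xi=\cB(w,\psi)-\int\sum_{i,j=1}^2\partial_j\sigma_{ij}\,v^1_i\,d\xi ,
\]
and $|\nabla_\eta\sigma|\lesssim|\nabla^2Jw|$. $\blacksquare$

\section{Constructing the asymptotics}\label{sec:3}

\subsection{The fundamental matrix}

Let $\cL'(k)$ and $\cL_3(k)$ be the symbols of $\cL'$ and $\cL_3$; they are positive definite for $k\ne0$. The plane-wave formula \cite{Jo} gives the fundamental solutions
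\[
\Phi'(y)=-\frac1{4\pi^2}\int_{|k|=1}\cL'(k)^{-1}\ln|k\cdot y|\,ds_k,\qquad
\Phi_3(y)=\frac1{8\pi^2}\int_{|k|=1}\frac{(k\cdot y)^2\ln|k\cdot y|}{\cL_3(k)}\,ds_k ,
\]
which are smooth for $y\neq0$. We form the $3\times4$- and $4\times4$-matrices
\[
\Phi^\sharp=\begin{pmatrix}\Phi'&0\\0&-(\nabla\Phi_3)^\top\end{pmatrix},\qquad
\Psi=-\frac1{4\pi^2}\int_{|k|=1}\begin{pmatrix}\cL'(k)^{-1}&0\\0&\cL_3(k)^{-1}kk^\top\end{pmatrix}ds_k .
\]
The matrix $\Psi$ is negative definite. Two-dimensional fields are stretched by the rule
\[
w^h(\eta)=\big(w'(h\eta),\,h^{-1}w_3(h\eta)\big).
\]
Then $Jw^h(\eta)=(Jw)(h\eta)$, the form $\cB$ is preserved, and
\begin{equation}\label{scale}
(\Phi^\sharp)^h=\Phi^\sharp+d^\sharp\Psi\ln h .
\end{equation}
In particular, $\nabla J\Phi^\sharp$ and $\nabla^3\Phi_3$ are homogeneous of degree $-1$. Note also that $\Phi_3$ and $\nabla\Phi_3$ vanish at $\cO$, while $\nabla^2\Phi_3$ has a logarithmic singularity there.

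\subsection{The elastic logarithmic potential}

Multiplying a Kirchhoff--Love field by a cut-off function $\chi(\eta)$ creates a large shear. We use instead the product
\[
\chi\star v=\chi v-\zeta v_3(\nabla\chi,0),
\]
for which $\chi\star Kw=K(\chi w)$. The terms $v_3\nabla\chi$ cancel in the shear strain, so that
\[
|\eps(\chi\star v)-\chi\eps(v)|\lesssim|\nabla\chi|\big(|v'|+|\nabla v_3|\big)+|\nabla^2\chi|\,|v_3| .
\]
Accordingly, we measure growth at infinity by
\[
[v]_R=R^{-1}\big(\|v'\|_{\Lambda_R}+\|\nabla v_3\|_{\Lambda_R}\big)+R^{-2}\|v_3\|_{\Lambda_R}.
\]
For $R\ge1$ the quantity $[Kd^\sharp\mathbf c]_R$ is comparable with $|\mathbf c|$. If $\chi\in C_c^\infty(B_1)$ and $\chi_R=\chi(\cdot/R)$, then
\begin{gather}
\|\eps(\chi_R\star v)-\chi_R\eps(v)\|\lesssim[v]_R,\label{cut1}\\
\eps(\chi_R^4\star v)=\chi_R^2\big(\chi_R^2\eps(v)+E\big),\qquad\|E\|\lesssim[v]_R,\quad\operatorname{supp}E\subset\operatorname{supp}\nabla\chi_R .\label{cut2}
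\end{gather}

\begin{proposition}\label{prop:pot}
There is exactly one pair, consisting of a $3\times4$-matrix field $\cP\in H^1_{\rm loc}(\overline\Lambda)$ and a constant $4\times4$-matrix $C^\sharp$, such that
\begin{equation}\label{hom}
\cP=0\ \text{ on }\theta,\qquad \cE(\cP,v)=0\ \text{ for all }v\in\cV_\theta,
\end{equation}
and the remainder $\tP=\cP-W\big(X(\Phi^\sharp+d^\sharp C^\sharp)\big)$ satisfies $[\tP]_R\to0$ as $R\to\infty$. Moreover, for every $\chi\in C_c^\infty(\R^2\setminus\cO)$ and large $R$,
\begin{equation}\label{decay}
[\tP]_R+\|\eps(\chi_R\star\tP)\|\lesssim R^{-1}\ln^2R .
\end{equation}
\end{proposition}

The condition $[\tP]_R\to0$ only says that the remainder is of lower order than the rigid motions $Kd^\sharp$. By uniqueness, $\cP$ and $C^\sharp$ are therefore the potential and the capacity matrix of \cite{I,II}, up to the choice of a basis in $\R^4$ and the normalization of $\Phi^\sharp$.

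\medskip
\textbf{Proof.} We treat one column $\Phi$ of $\Phi^\sharp$ at a time. For $v\in\cV$ put
\[
M(v)=\int_\Lambda\mu\,\big(|\eps(v)|+|\check v|\big)\,d\xi,\qquad\mu=(1+\rho)^{-2}.
\]
Lemma \ref{lem:split} gives $M(v)\lesssim\|\eps(v)\|$. If $v$ is a rigid motion in $\Lambda_R$, the integrand vanishes in $\Lambda_{R-1}$, and so
\begin{equation}\label{far}
M(v)\lesssim R^{-1}\|\eps(v)\| .
\end{equation}

\emph{Step 1: existence.} We have $|\nabla^2J(X\Phi)|\lesssim\mu$, and $\cL(X\Phi)$ is smooth and vanishes for $\rho\ge\rho_0+1$. Lemma \ref{lem:red} with $\psi=\Pi v$ yields
\[
|\cE(W(X\Phi),v)|\lesssim M(v)+\|v\|_{\Lambda_*},\qquad v\in\cV .
\]
By (\ref{korn}), the right-hand side is at most $c\|\eps(v)\|$ on $\cV_\theta$, and the completion of $\cV_\theta$ in the norm $\|\eps(\cdot)\|$ embeds in $H^1_{\rm loc}(\overline\Lambda)^3$. The Riesz theorem gives $Q$ in this completion such that $P=W(X\Phi)+Q$ satisfies (\ref{hom}). For every $v\in\cV$ we have $\cE(P,v)=\cE(P,(1-X)v)$, and hence
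\begin{equation}\label{QA}
|\cE(Q,v)|\lesssim M(v)+\|v;H^1(\Lambda_*)\|,\qquad v\in\cV .
\end{equation}
Lemma \ref{lem:split} passes to the limit, so $Q=Kq+\check Q$ with $q=\Pi Q$, $\nabla Jq\in L^2(\R^2)$ and $\check Q\in H^1(\Lambda)^3$.

\emph{Step 2: low frequencies.} Given $v\in\cV$, put $l=d^\sharp(J\Pi v)(0)+(\Pi v)_3(0)e_3$ and $r_R=\chi_R\star Kl$, where $\chi\in C_c^\infty(B_1)$ equals $1$ on $B_{1/2}$. By (\ref{cut1}), $\eps(r_R)$ is bounded in $L^2$, and it vanishes in $\Lambda_{R/2}$. Thus $\cE(Q,r_R)\to0$ and, by (\ref{far}), $M(r_R)\to0$. In $\Lambda_*$ we have $v-r_R=\check v+K(\Pi v-l)$. We apply (\ref{QA}) to $v-r_R$, use Taylor's formula and let $R\to\infty$:
\[
|\cE(Q,v)|\lesssim M(v)+\|\check v;H^1(\Lambda_*)\|+\sup|\nabla J\Pi v| .
\]
Now replace $v$ by $\varphi_L*v$, where $\varphi_L=L^{-2}\varphi(\cdot/L)$ and $L\ge2$. Convolution commutes with $\eps$, $K$ and $\Pi$. The Cauchy--Schwarz inequality and Lemma \ref{lem:split} give
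\[
|\cE(\varphi_L*Q,v)|=|\cE(Q,\varphi_L*v)|\lesssim\big(\|\varphi_L*\mu\|+\|\varphi_L\|\big)\|\eps(v)\|\lesssim L^{-1}\ln L\,\|\eps(v)\| .
\]
The last step is Young's inequality, since $\|\varphi_L\|\lesssim L^{-1}$, $\|\mu;L^1(B_L)\|\lesssim\ln L$ and $\|\mu\|_{\R^2\setminus B_L}\lesssim L^{-1}$. Take $v=\varphi_L*Q_n$, where $Q_n\in\cV_\theta$ tends to $Q$. With Lemma \ref{lem:split} we obtain in the limit
\begin{equation}\label{low}
\|\varphi_L*\nabla Jq\|\lesssim\|\eps(\varphi_L*Q)\|\lesssim L^{-1}\ln L .
\end{equation}

\emph{Step 3: the capacity.} Since $\nabla Jq\in L^2$, the Fourier transform of $q$ is a function for $k\ne0$. Let $q^0$ be the part of $q$ with frequencies $|k|>1/2$, and $q^j$, $j\ge1$, the part with $2^{-j-1}<|k|\le2^{-j}$. As $\int\varphi(\eta)e^{-ik\cdot\eta}d\eta\ge\cos1$ for $|k|\le1$, estimate (\ref{low}) with $L=2^j$ gives $\|\nabla Jq^j\|\lesssim j2^{-j}$. By Plancherel's theorem and the Cauchy--Schwarz inequality in $k$,
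\[
\|Jq^j\|\lesssim j,\qquad\sup|Jq^j|\lesssim j2^{-j},\qquad\sup|q_3^j|\lesssim j .
\]
Therefore
\[
\sum_{j\ge1}\big[K\big(q^j-q^j_3(0)e_3\big)\big]_R\lesssim\sum_{j\ge1}j\min(R^{-1},2^{-j})\lesssim R^{-1}\ln^2R .
\]
The series $q^0+\sum_{j\ge1}(q^j-q_3^j(0)e_3)$ thus converges in $L^2_{\rm loc}$, and its sum has the same $\nabla J$ as $q$. Hence $q$ equals this sum plus $d^\sharp\mathbf c+c_0e_3$, with constant $\mathbf c$ and $c_0$. Since $[Kq^0+\check Q+c_0e_3]_R\lesssim R^{-1}$, the field $\widetilde Q=Q-Kd^\sharp\mathbf c$ satisfies
\[
[\widetilde Q]_R\lesssim R^{-1}\ln^2R .
\]
We take $P$ and $\mathbf c$ as columns of $\cP$ and $C^\sharp$. The corresponding column of $\tP$ equals $\widetilde Q$ outside $\Lambda_*$, which proves the first bound in (\ref{decay}).

\emph{Step 4: Caccioppoli's estimate.} After a dilation we may assume $\chi\in C_c^\infty(B_1\setminus\cO)$. Insert $v=\chi_R^4\star\widetilde Q$ into (\ref{QA}). By (\ref{cut2}) and (\ref{far}), the number $t=\|\chi_R^2\eps(Q)\|$ satisfies
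\[
t^2\lesssim t\,[\widetilde Q]_R+R^{-1}\big(t+[\widetilde Q]_R\big),
\]
so $t\lesssim R^{-1}\ln^2R$. We use this for a second cut-off function, equal to $1$ on $\operatorname{supp}\chi$. Then (\ref{cut1}) completes the proof of (\ref{decay}).

\emph{Step 5: uniqueness.} Let $V$ be a column of the difference of two potentials, so that $[V]_R$ is bounded. Test (\ref{hom}) with $\chi_R^4\star V$, where $\chi$ is as in Step 2. By (\ref{cut2}),
\[
\|\chi_R^2\eps(V)\|^2\le c\,\|\chi_R^2\eps(V)\|_{\Lambda\setminus\Lambda_{R/2}} .
\]
As $R\to\infty$, this shows first that $\eps(V)\in L^2(\Lambda)$ and then that $\eps(V)=0$. Since $V=0$ on $\theta$, we get $V=0$. The two matrices $C^\sharp$ agree because $[Kd^\sharp\mathbf c]_R\to0$ forces $\mathbf c=0$. $\blacksquare$

\subsection{Matching the expansions}

The load (\ref{load}) produces the two-dimensional load $g\in L^2(\omega)^2\times H^{-1}(\omega)$,
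\[
g'=\int_I(f^0)'\,d\zeta,\qquad g_3=f_3^1+\dv\int_I\zeta\,(f^0)'\,d\zeta .
\]
By elliptic regularity \cite{ADN}, the Dirichlet problem
\[
\cL w=g\ \text{ in }\omega,\qquad w=0,\ \ \nabla w_3=0\ \text{ on }\partial\omega
\]
has a unique solution $w^0\in\mathcal H:=H^2(\omega)^2\times H^3(\omega)$, and $\|w^0;\mathcal H\|\lesssim\cN$. Smooth data give solutions which are smooth in $\overline\omega$. Subtracting such solutions of $\cL w=0$ from $\Phi_3e_3$ and $\Phi^\sharp$, we obtain Green fields $G_3e_3$ and $G^0$ with zero Dirichlet data.

Since $G_3(\cO)=\cB(G_3e_3,G_3e_3)>0$, we can add multiples of $G_3e_3$ to $w^0$ and to the columns of $G^0$ so that their third components vanish at $\cO$. This gives the solution $\widehat w$ of the Dirichlet--Sobolev problem and the Green matrix $G^\sharp$ of \cite{II}. The field $\widehat w$ and the columns of $G^\sharp-\Phi^\sharp$ belong to $\mathcal H+\R\Phi_3e_3$. We may therefore set
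\begin{gather}
F=J\widehat w(\cO),\qquad\mathcal G^\sharp=J(G^\sharp-\Phi^\sharp)(\cO),\nonumber\\
a=\big(|\ln h|\Psi+C^\sharp-\mathcal G^\sharp\big)^{-1}F,\qquad w=\widehat w+G^\sharp a .\label{a}
\end{gather}
As $\Psi$ is invertible, $a$ is defined for small $h$ and $|a|\lesssim|\ln h|^{-1}\cN$. The part of $w$ which decays at $\cO$ is
\begin{equation}\label{tw}
\tw=w-\Phi^\sharp a-d^\sharp(F+\mathcal G^\sharp a)=\wreg+\beta\,\Phi_3e_3,\qquad\|\wreg;\mathcal H\|+|\beta|\lesssim\cN .
\end{equation}
By construction, $\cL\tw=g$ in $\omega\setminus\cO$. Moreover, $J\tw(\cO)=0$ and $\tw_3(\cO)=0$, and $\wreg$ satisfies these two conditions as well. In view of (\ref{scale}), the choice (\ref{a}) means exactly that
\begin{equation}\label{match}
w^h=\tw^h+(\Phi^\sharp+d^\sharp C^\sharp)a .
\end{equation}

\section{Justifying the asymptotics}\label{sec:4}

\subsection{The global approximations}

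The two approximations are
\begin{align}
\bU^\omega&=W(Xw^h)+\tP a=\cP a+W(X\tw^h),\label{Uom}\\
\bU^\theta&=\bU^\omega+W\big((1-X)\wreg^h\big).\nonumber
\end{align}
The second equality in (\ref{Uom}) is (\ref{match}). In the original variables, $\bU^\theta$ reads
\begin{equation}\label{uth}
\mathbf u^\theta=h^{-1/2}\cP(x/h)\,a+h^{-3/2}\sum_{p=0}^2h^pW^p(\zeta,\nabla_y)\big(\wreg+\beta X(y/h)\Phi_3e_3\big).
\end{equation}
Fix $\chi\in C_c^\infty(\R^2\setminus\cO)$ equal to $1$ near $\partial\omega$. The tail of the boundary layer near the edge is the field $Y=\chi_{1/h}\star\tP a$. By (\ref{decay}) and the bound for $a$,
\begin{equation}\label{Y}
\|\eps(Y)\|_\Lambda\lesssim h|\ln h|\,\cN .
\end{equation}

\subsection{Estimating the discrepancy}

Let $U(\xi)=h^{1/2}u(h\xi)$, where $u$ solves (\ref{prob}).

\begin{proposition}\label{prop:dis}
We have $\|\bU^\theta-\bU^\omega;H^1(\Omega^h)\|\lesssim h^{1/2}\cN$ and, for every admissible $v$,
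\[
|\cE(U-\bU^\omega,v)|\lesssim h^{1/2}\big(\cN+|\ln h|\tN\big)\|\eps(v)\| .
\]
\end{proposition}

\textbf{Proof.} By (\ref{tw}), the $L^4(\omega)$-norms of $\nabla J\tw$ and $\nabla J\wreg$ are $O(\cN)$. After stretching they become $O(h^{1/2}\cN)$. By Morrey's inequality and the conditions at $\cO$, the fields $\tw^h$, $\wreg^h$, $J\tw^h$ and $J\wreg^h$ are $O(h^{1/2}\cN)$ on $B_{\rho_0+1}$. For the highest derivatives we have
\[
\|\nabla^2J\wreg^h\|_{\omega^h}\lesssim h\cN,\qquad\|\nabla^2J\tw^h\|_{\omega^h\setminus B_1}\lesssim h|\ln h|^{1/2}\cN .
\]
The Leibniz rule now gives the first assertion, and also
\begin{equation}\label{small}
\|\nabla^2J(X\tw^h)\|_{\omega^h}\lesssim h^{1/2}\cN .
\end{equation}

Write $f_3^1=\dv\mathbf f$ with $\|\mathbf f\|_\omega\lesssim\cN$. Identity (\ref{prob}) becomes $\cE(U,v)=\ell(v)+\widetilde\ell(v)$, where $\widetilde\ell$ comes from $\widetilde f$ and
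\[
\ell(v)=h^2\int_{\Omega^h}\big(f^0(h\eta,\zeta)\cdot v-\mathbf f(h\eta)\cdot\nabla_\eta v_3\big)d\xi .
\]
By the Cauchy--Schwarz inequality and (\ref{tN}),
\[
|\ell(v)|\lesssim h\cN\,\|v;H^1(\Omega^h)\|,\qquad|\widetilde\ell(v)|\le h^{1/2}|\ln h|\,\tN\,|||v|||_\bullet .
\]
Split $v=K\psi+v^1$ as in Lemma \ref{lem:adm}. Since $f_3^0$ has zero mean in $\zeta$, the equation $\cL\tw=g$ in $\omega\setminus\cO$ says that
\begin{equation}\label{weak}
\ell(K\psi)=\cB(\tw^h,\psi)=\cB(X\tw^h,\psi).
\end{equation}
Moreover, $\cE(\cP a,v)=0$ by (\ref{hom}). Hence
\[
\cE(U-\bU^\omega,v)=\widetilde\ell(v)+\ell(v^1)+\Big(\cB(X\tw^h,\psi)-\cE\big(W(X\tw^h),v\big)\Big).
\]
The first term is estimated by Corollary \ref{cor:korn}, the second by Lemma \ref{lem:adm}, and the third by Lemmas \ref{lem:red} and \ref{lem:adm} together with (\ref{small}). $\blacksquare$

\subsection{Theorem on asymptotics}

Recall that the norms below take the same values in $\Omega^h$ and in $\Omega_h$.

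\begin{theorem}\label{th:main}
There are $h_0>0$ and $C$, independent of $h$ and of the load (\ref{load}), such that for $h\in(0,h_0]$ each of the fields $\bU=\bU^\theta$ and $\bU=\bU^\omega$ satisfies
\begin{align}
\|\eps(U-\bU)\|+|||U-(\bU-Y)|||_\bullet&\le Ch^{1/2}\big(\cN+|\ln h|\tN\big),\label{main1}\\
|||U-\bU|||_\circ&\le Ch^{1/2}|\ln h|\big(\cN+\tN\big).\label{main2}
\end{align}
\end{theorem}

\textbf{Proof.} By Proposition \ref{prop:dis} and (\ref{wsplit}), it suffices to treat $\bU^\omega$. The trace inequality on the curves parallel to $\partial\omega$ gives $\|s_h^{-1}\tau\|_\omega\lesssim h^{-1/2}\|\tau;H^1(\omega)\|$. After stretching, with $\delta=\operatorname{dist}(\eta,\partial\omega^h)$, this reads
\begin{equation}\label{trace}
\|(1+\delta)^{-1}\tau\|_{\omega^h}\lesssim h^{1/2}\|\tau\|_{\omega^h}+h^{-1/2}\|\nabla\tau\|_{\omega^h}.
\end{equation}

The field $\bU^\omega$ vanishes on $\theta$. On the lateral side $Kw^h=0$, so $\bU^\omega=Y+Y_1$ there, with
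\[
Y_1=\max(0,1-\delta)\,W^2w^h .
\]
The function $\tau=\chi_{1/h}\nabla Jw^h$ satisfies $\|\tau\|\lesssim\cN$ and $\|\nabla\tau\|\lesssim h\cN$. Thus (\ref{trace}) gives $\|Y_1;H^1(\Omega^h)\|\lesssim h^{1/2}\cN$. The field $v=U-\bU^\omega+Y+Y_1$, extended by zero outside $\Omega^h$, is admissible, and
\[
\cE(v,v)=\cE(U-\bU^\omega,v)+\cE(Y+Y_1,v).
\]
Corollary \ref{cor:korn}, Proposition \ref{prop:dis} and (\ref{Y}) yield
\[
|||v|||_\bullet\lesssim\|\eps(v)\|\lesssim h^{1/2}\big(\cN+|\ln h|\tN\big).
\]
Together with the bounds for $Y_1$ and $\eps(Y)$, this proves (\ref{main1}).

For (\ref{main2}) it remains to bound $|||Y|||_\circ$. On the support of $p=\Pi Y$ the radius $\rho$ is comparable with $h^{-1}$. There $m_1\lesssim(1+\delta)^{-1}$ and $s_hm_2\lesssim h(1+\delta)^{-1}$. Friedrichs' inequality gives $h^2\|p_3\|+h\|Jp\|\lesssim\|\nabla Jp\|$. We apply (\ref{trace}) to $Jp$ and to $hp_3$, and then use (\ref{wsplit}), Lemma \ref{lem:split} and (\ref{Y}):
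\[
|||Y|||_\circ\lesssim h^{-1/2}\|\nabla Jp\|+\|\check Y;H^1(\Lambda)\|\lesssim h^{-1/2}\|\eps(Y)\|_\Lambda\lesssim h^{1/2}|\ln h|\,\cN .\qquad\blacksquare
\]

The error estimate for the two-dimensional model \cite[Theorem 9]{II} follows without any amendment, and with a smaller bound.

\begin{corollary}
The singular solution $w$ in (\ref{a}) satisfies
\[
\big\|u'-h^{-1/2}(w'-h^{-1}z\nabla w_3)\big\|_{\Omega_h}+h\big\|u_3-h^{-3/2}w_3\big\|_{\Omega_h}\lesssim h^{1/2}\big(\cN+|\ln h|\tN\big).
\]
\end{corollary}

\textbf{Proof.} The left-hand side is $\nu(U-Kw^h)$, where $\nu(V)=h\|V'\|_{\Omega^h}+h^2\|V_3\|_{\Omega^h}\lesssim|||V|||_\bullet$. By (\ref{main1}), we only have to consider
\[
\bU^\omega-Y-Kw^h=(1-\chi_{1/h})\star\tP a+W^2(Xw^h)-K\big((1-X)w^h\big).
\]
For the first term, $\nu\lesssim[\tP a]_{D/h}\lesssim h|\ln h|\cN$. By (\ref{tw}) and (\ref{match}), the other two terms are $O(\cN)$ in $L^2(\Omega^h)$, so for them $\nu\lesssim h\cN$. $\blacksquare$

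\subsection{Concluding remarks}\label{sec:rem}

Theorem 7 of \cite{II} asserts the bound $Ch^{1/2}|\ln h|(\cN+\tN)$ for the strain and for the norm $|||\cdot|||_\bullet$ of $u-\mathbf u^\theta$ and $u-\mathbf u^\omega$. Apart from the smaller bound in (\ref{main1}), Theorem \ref{th:main} departs from the printed text in four places.

\begin{enumerate}
\item In \cite{II} the symbol $\tw$ is introduced for the decaying part of $\widehat w$. The calculation in Section 3.4 of that paper relies on (\ref{match}), which requires the decaying part (\ref{tw}) of the whole field $w$. We have adopted this meaning.

\item It is stated in \cite{II} that $\widehat w_3\in H^3(\omega)$, and the factor $X$ is absent from (\ref{uth}). However, $\nabla^3\Phi_3\notin L^2(\omega)$, and $\beta$ tends to $-w_3^0(\cO)/G_3(\cO)$, which is nonzero in general. For an isotropic material with nonzero Poisson ratio, $W^2(\Phi_3e_3)$ contains $(\zeta^2-1/12)\ln|y|\,e_3$ and has infinite energy. The cut-off must therefore be kept on this one term. When $\tw\in\mathcal H$ we have $\beta=0$, and (\ref{uth}) is the printed formula.

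\item In the printed $\mathbf u^\omega$, the rigid motion is cut off in the boundary layer but not in the outer field. This adds the term $W\big((1-X)d^\sharp(F+\mathcal G^\sharp a)\big)$, whose strain does not tend to zero when $F\neq0$. In (\ref{Uom}) both are cut off, so that the two approximations are regroupings of each other up to a small term, as the proof in \cite{II} intends.

\item The weight $s_h^{-4}$ on $|u_3|^2$ is permitted only after the tail $Y$ has been removed, as in (\ref{main1}). All other weights are retained in (\ref{main2}). The reason is that $\tP_3$ need not vanish at infinity. The next statement shows that the printed estimate fails, whatever is done near $\cO$.
\end{enumerate}

\begin{proposition}
Let $\widetilde f=0$ and let $b\in\R^2$ satisfy $b\cdot\nabla\widehat w_3(\cO)\ne0$. Then, for at least one of the supports $\theta$ and $\theta+b$,
\[
\limsup_{h\to0}\,h^{1/2}|||U-\bU|||_\bullet>0 .
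\]
\end{proposition}

The hypothesis is met, with $b$ as small as we please, if $f^0=0$ and $f_3^1=\cL_3\tau$, where $\tau\in C_c^\infty(\omega)$, $\tau(\cO)=0$ and $\nabla\tau(\cO)\ne0$.

\medskip
\textbf{Proof.} Put $\Theta=\Phi^\sharp+d^\sharp C^\sharp$ and $\Delta=\Theta(\cdot-b)-\Theta$. At infinity, $J\Delta$ and its derivatives are $O(\rho^{-1})$, and $\Delta_3=O(\ln\rho)$. By the uniqueness in Proposition \ref{prop:pot}, the support $\theta+b$ has the potential $\cP(\eta-b,\zeta)$ and the same matrix $C^\sharp$. So $a$ and $\tw$ are the same for both supports.

Consider the strip $\Sigma=\{\xi\in\Omega^h:\delta<1\}$, whose volume is comparable with $h^{-1}$. There the two approximations differ by
\[
W\Delta a+\big(\tP(\eta-b,\zeta)-\tP(\eta,\zeta)\big)a .
\]
By (\ref{scale}) and (\ref{a}), $J\Theta a=|\ln h|\Psi a+O(|a|)=F+o(1)$ uniformly in $\Sigma$. The third component of the first term is therefore $-b\cdot\nabla\widehat w_3(\cO)+o(1)$. The third component of the second term has $L^2(\Sigma)$-norm $O(|\ln h|)$, by the bound for $\nabla\tP_3$ in (\ref{decay}). Since $m_2\ge c>0$ in $\Sigma$, the two approximations are at distance at least $ch^{-1/2}$ in the norm $|||\cdot|||_\bullet$.

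On the other hand, (\ref{weak}) and Lemma \ref{lem:adm} give $|\ell(v)|\lesssim\cN\|\eps(v)\|$ for admissible $v$. By Corollary \ref{cor:korn}, both exact solutions satisfy $|||U|||_\bullet\lesssim\cN$. The triangle inequality completes the proof. $\blacksquare$

\end{document}
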